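# One extra column: a short proof of the matrix model for Kirillov–Reshetikhin crystals of type A

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwon proved that the Kirillov–Reshetikhin crystal $B^{r,s}$ of type $A_{n-1}^{(1)}$ is realized on $r\times(n-r)$ nonnegative integer matrices, with the operators at the nodes $r$ and $0$ changing two corner entries by one. We give a short proof for all $n,r,s$. Appending one column to the matrix turns a corner operator into an ordinary crystal operator on words. The theorem then follows from textbook facts about tableaux.

## 1. The theorem

Fix $n\ge 2$, $1\le r\le n-1$ and $s\ge1$. Put $c=n-r$ and $[N]=\{1,\dots,N\}$. Weights lie in the lattice spanned by $\epsilon_1,\dots,\epsilon_n$ with the single relation $\sum_i\epsilon_i=0$. Affine nodes and subscripts of $\epsilon$ are read modulo $n$. We have $\alpha_i=\epsilon_i-\epsilon_{i+1}$ and $\omega_r=\epsilon_1+\dots+\epsilon_r$.

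**The crystal $B^{r,s}$.** This is the crystal of the Kirillov–Reshetikhin module $W^{r,s}$ [KMN]. We use only that $W^{r,s}$ is a finite-dimensional $U_q'(A_{n-1}^{(1)})$-module whose restriction to the $U_q(\mathfrak{sl}_n)$ at the nodes $1,\dots,n-1$ is irreducible of highest weight $s\omega_r$.

**Words.** The operators $E_j,F_j$ on words are given by the signature rule. Mark each letter $j$ by $+$ and each letter $j+1$ by $-$. Ignoring all other letters, repeatedly cancel adjacent pairs $+-$. Then $F_j$ changes the leftmost surviving $j$ to $j+1$, and $E_j$ changes the rightmost surviving $j+1$ to $j$. The result is $\mathbf 0$ if there is no such letter.

**Matrices.** Regard a nonnegative integer matrix $M=(m_{ab})$ as having $m_{ab}$ balls in row $a$ and column $b$. It has two words:

- $u(M)$ lists the row indices of the balls, reading the columns from left to right, each from bottom to top.
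- $v(M)$ lists the column indices of the balls, reading the rows from top to bottom, each from right to left.

Let $\ell(M)$ be the greatest length of a weakly decreasing subword of $u(M)$. Let $\mathcal M$ be the set of $r\times c$ matrices with $\ell(M)\le s$, and put

$$
\operatorname{wt}M=s\omega_r+\sum_{a,b}m_{ab}(\epsilon_{r+b}-\epsilon_{r+1-a}).\tag{1}
$$

The operators on $\mathcal M$ are as follows.

- For $1\le a<r$, the operator $f_{r-a}$ applies $F_a$ to $u(M)$, moving the corresponding ball one row down.
- For $1\le b<c$, the operator $f_{r+b}$ applies $F_b$ to $v(M)$, moving the corresponding ball one column right.
- The operator $f_r$ adds $1$ to $m_{11}$, and $f_0$ subtracts $1$ from $m_{rc}$.

A result that is undefined or outside $\mathcal M$ is $\mathbf 0$. Each $f_i$ lowers the weight by $\alpha_i$. The operator $e_i$ is its partial inverse, and $\varepsilon_i,\varphi_i$ are the string lengths.

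This is Kwon's crystal $\mathcal M^s_{r\times(n-r)}\otimes T_{s\omega_r}$. Our row $a$ and column $b$ are his row $\overline{r+1-a}$ and column $r+b$. (He too treats it as a normal crystal. Read literally, the tensor product rule applied to his $\varepsilon_0,\varphi_0$ would put both $s$ below the string lengths, so this is the intended normalization.)

**Theorem** (Kwon [Kw2, Theorem 3.8]). *The $U_q'(A_{n-1}^{(1)})$-crystals $\mathcal M$ and $B^{r,s}$ are isomorphic.*

All maps below send $\mathbf 0$ to $\mathbf 0$. A bijection that intertwines two operators also intertwines their partial inverses and preserves string lengths. It therefore suffices to check weights and lowering operators.

## 2. Earlier proofs, and what is new

The difficulty lies in the corner operators $f_0$ and $f_r$. I know of three earlier approaches.

1. **Insertion.** Kwon [Kw2] uses his earlier theorem [Kw1, Theorem 3.6], which describes how RSK responds to a change in a corner entry. That theorem is proved by induction, with a case analysis of bumping paths and signatures. He then proves regularity and applies a uniqueness result for Kirillov–Reshetikhin crystals [ST, Lemma 2.6].
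2. **Local axioms.** Kus [Ku1] treats the same matrices as lattice points of a polytope. He verifies Stembridge's axioms using Nakajima monomials and constructs a promotion operator. The explicit affine operators are derived in [Ku2].
3. **PBW bases.** The matrices can be identified with Lusztig data [Kw3]; see also [JK]. Jang and Scrimshaw [JS] recently obtained such a model for all special nodes in all affine types. They use PBW crystals and a reconstruction theorem from [JoS], and describe the underlying set by Berenstein–Zelevinsky trails.

Geometric crystals give related models in Gelfand–Tsetlin coordinates [Fr, O].

**What is new is the proof, and specifically Lemma 2.** That lemma identifies the relevant part of a rectangular tableau with the RSK tableau of a matrix having one extra column. The whole analysis of the corner operators then reduces to the single signature $+^h\,-^d\,+^m$ with $h\le d$.

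The proof has no induction or bumping-path analysis. It uses no local axioms, promotion, PBW bases or uniqueness theorem for affine crystals, and it assumes no result from the papers in the three approaches above.

Three ideas are borrowed, and each is proved below. The map $U$ and the half-turn symmetry appear in [Kw2]. Comparing two classical structures on a common Levi subalgebra is a standard device; see [FOS, JoS].

## 3. Textbook facts

Let $\operatorname{Tab}_N(\lambda)$ be the set of semistandard tableaux of shape $\lambda$ with entries in $[N]$. The operators $E_j,F_j$ act on a tableau through its column word, which reads the columns from right to left, each from top to bottom. For a word or tableau $X$, let $X_{\le t}$ be the result of deleting all letters greater than $t$.

We use the following three facts. None involves a corner operator.

**(A) Tableau crystals** [Ka, KN]. The irreducible $U_q(\mathfrak{sl}_N)$-module of highest weight $\lambda$ has crystal $\operatorname{Tab}_N(\lambda)$, up to isomorphism. Its character is the Schur polynomial, which is symmetric, and finite-dimensional weight modules are determined by their characters. The only tableau of shape $\lambda$ killed by all $E_j$ has its $k$th row filled with $k$. It generates $\operatorname{Tab}_N(\lambda)$ under the $F_j$.

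**(B) Insertion** [Fu, Chapter 3 and §A.2; LLT]. Let $\operatorname{Ins}(w)$ be the tableau obtained by column-inserting the letters of $w$ from left to right. Its number of columns is the greatest length of a weakly decreasing subword of $w$ (Schensted's theorem). Moreover,

$$
\operatorname{Ins}(w_{\le t})=\operatorname{Ins}(w)_{\le t},\qquad \operatorname{Ins}(F_jw)=F_j\operatorname{Ins}(w).
$$

**(C) RSK**, in Burge's column-insertion form [Fu, §A.4; La; vL]. Put $P(M)=\operatorname{Ins}(u(M))$ and $Q(M)=\operatorname{Ins}(v(M))$. For any $r,c$, the map $M\mapsto(P(M),Q(M))$ is a bijection from the nonnegative integer $r\times c$ matrices onto

$$
\bigsqcup_\lambda\operatorname{Tab}_r(\lambda)\times\operatorname{Tab}_c(\lambda).
$$

For $1\le a<r$ and $1\le b<c$, it turns $f_{r-a}$ into $(F_a,\mathrm{id})$ and $f_{r+b}$ into $(\mathrm{id},F_b)$.

## 4. From matrices to rectangular tableaux

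Write $\mathcal T=\operatorname{Tab}_n((s^r))$ and $x^*=n+1-x$. For a tableau $T$, let $T_k$ be the set of entries in its $k$th column, which may be empty.

For $M\in\mathcal M$, with $P=P(M)$ and $Q=Q(M)$, define $U=U(M)$ by its columns:

$$
U_k=Q_k\cup\{a^*:a\in[r]\setminus P_k\}\qquad(1\le k\le s).\tag{2}
$$

**Lemma 1.** *The map $U$ is a bijection $\mathcal M\to\mathcal T$. It preserves weights if the letter $j$ is given weight $\epsilon_{r+j}$.*

*Proof.* By (B) and (C), $\mathcal M$ corresponds to the pairs $(P,Q)$ of equal shape with at most $s$ columns. Formula (2) matches the pairs $P_k\subseteq[r]$, $Q_k\subseteq[c]$ of equal size bijectively with the $r$-subsets of $[n]$.

Sets $T_1,\dots,T_s$ are the columns of a semistandard tableau exactly when $|T_k\cap[t]|$ weakly decreases in $k$ for every $t$. For $b\le c$ and $0\le a\le r$ we have

$$
|U_k\cap[b]|=|Q_k\cap[b]|,\qquad |U_k\cap[n-a]|=r-a+|P_k\cap[a]|.
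$$

So $U$ is semistandard exactly when $P$ and $Q$ are, which gives the bijection.

The letter $b\le c$ occurs $\sum_a m_{ab}$ times in $U$, and the letter $a^*$, for $a\in[r]$, occurs $s-\sum_b m_{ab}$ times. This gives the weight (1). ∎

Now put

$$
d=s-\sum_b m_{rb},\qquad h=\sum_{a<r}m_{ac}.
$$

The balls in the bottom row, followed by the other balls in the last column, give a weakly decreasing subword of $u(M)$. Since $\ell(M)\le s$,

$$
0\le h\le d.\tag{3}
$$

Let $M^+$ be the $r\times(c+1)$ matrix obtained by appending the column $(0,\dots,0,d)^{\mathsf T}$ on the right of $M$. Its bottom row has sum $s$.

**Lemma 2 (the extra column).** *For every $M\in\mathcal M$,*

$$
Q(M^+)=U(M)_{\le c+1}.
$$

*Proof.* The word $u(M^+)$ is $u(M)$ followed by $d$ copies of the largest letter $r$, and it contains exactly $s$ letters $r$. A weakly decreasing subword that uses a new letter consists only of $r$'s. Hence $\ell(M^+)=s$.

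Thus $P(M^+)$ has $s$ columns and $s$ entries $r$, so every column contains $r$. By (B), its smaller entries are placed as in $P$. Therefore

$$
P(M^+)_k=P_k\cup\{r\}\qquad(1\le k\le s).
$$

The tableau $Q(M^+)$ has the same shape as $P(M^+)$, and $Q(M^+)_{\le c}=Q$ by (B). So $Q(M^+)$ is obtained from $Q$ by adding $c+1$ to exactly those columns $k\le s$ with $r\notin P_k$. Since $r^*=c+1$, this is $U(M)_{\le c+1}$. ∎

**Proposition 3.** *For $M\in\mathcal M$ and $1\le j\le n-1$,*

$$
U(f_{r+j}M)=F_jU(M).
$$

*Proof.* Recall that $F_j$ depends on, and affects, only the entries $j$ and $j+1$.

*Case $j<c$.* We have $U_{\le c}=Q$, and the other entries of $U$ depend only on $P$. The claim follows from (C).

*Case $j>c$.* Write $j=n-a$ with $1\le a<r$. Then $f_{r+j}=f_{r-a}$, $j=(a+1)^*$ and $j+1=a^*$. In a signature, a column containing both relevant letters contributes a cancelling pair. So only columns containing exactly one of them matter.

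By (2), $U_k$ contains $j$ but not $j+1$ exactly when $P_k$ contains $a$ but not $a+1$. The same holds with the two letters interchanged in both pairs. Hence $F_j$ on $U$ and $F_a$ on $P$ select the same column, or both give $\mathbf 0$. Changing $a$ to $a+1$ in $P_k$ changes $j$ to $j+1$ in $U_k$, so the claim follows from (C).

*Case $j=c$.* Here $f_{r+j}=f_0$. Put $m=m_{rc}$. The $c$-signature of $v(M^+)$ is

$$
\underbrace{+\cdots+}_{h}\ \underbrace{-\cdots-}_{d}\ \underbrace{+\cdots+}_{m}.
$$

By (3), the first block cancels completely. If $m=0$, then $F_cv(M^+)=\mathbf 0$, so $F_cU(M)=\mathbf 0$ by (B) and Lemma 2. In this case $f_0M=\mathbf 0$ as well.

If $m>0$, put $N=f_0M$. The operator $F_c$ changes the first letter of the last block. This moves one ball of $M^+$ from $(r,c)$ to $(r,c+1)$, which gives $N^+$. Thus $F_cv(M^+)=v(N^+)$. By (B) and Lemma 2,

$$
F_c\bigl(U(M)_{\le c+1}\bigr)=U(N)_{\le c+1}.
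$$

The entries of $U$ greater than $c+1$ depend only on $P_{\le r-1}$. By (B), this depends only on the first $r-1$ rows of the matrix, where $M$ and $N$ agree. Hence $F_cU(M)=U(N)$. ∎

## 5. Proof of the theorem

We construct one isomorphism for the nodes other than $r$ and one for the nodes other than $0$. Then we show that they are equal.

**The nodes other than $r$.** The nodes $r+1,\dots,r+n-1$ generate a copy of $U_q(\mathfrak{sl}_n)$ with standard weights $\epsilon_{r+1},\dots,\epsilon_{r+n}$. The character of $W^{r,s}$ is the Schur polynomial of shape $(s^r)$, which is unchanged by this cyclic relabelling.

By (A), the restriction of $W^{r,s}$ to this copy is therefore irreducible with crystal $\mathcal T$. Here the letter $j$ has weight $\epsilon_{r+j}$, and $f_{r+j}$ acts as $F_j$. Lemma 1 and Proposition 3 now give a weight-preserving bijection

$$
\Psi:\mathcal M\to B^{r,s}
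$$

that commutes with $f_i$ for all $i\ne r$.

**The nodes other than $0$.** By (A), we may also identify $B^{r,s}$ with $\mathcal T$ so that the letter $j$ has weight $\epsilon_j$ and $f_j=F_j$ for $j\ne0$.

For a word in $[N]$, *reverse complementation* reverses the word and replaces each letter $x$ by $N+1-x$. It takes weakly decreasing subwords to weakly decreasing subwords. By the signature rule, it interchanges $F_j$ and $E_{N-j}$.

Let $\rho$ rotate a matrix through $180^\circ$. It reverse-complements both $u(M)$ and $v(M)$, and it exchanges $m_{11}$ with $m_{rc}$. So $\rho$ is an involution of $\mathcal M$ with

$$
\rho f_i=e_{r-i}\,\rho\qquad\text{for all } i.
$$

For $T\in\mathcal T$, let $T^*\in\mathcal T$ be obtained by rotating $T$ through $180^\circ$ and replacing each $x$ by $x^*$. This reverse-complements the column word. Define the bijection

$$
\Phi:\mathcal M\to\mathcal T=B^{r,s},\qquad \Phi(M)=U(\rho M)^*.
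$$

For $1\le i\le n-1$, Proposition 3 gives

$$
\Phi(f_iM)=U(e_{r-i}\,\rho M)^*=\bigl(E_{n-i}U(\rho M)\bigr)^*=F_i\Phi(M).
$$

The zero matrix has weight $s\omega_r$, and $\Phi$ sends it to the highest weight tableau, whose columns all equal $[r]$. That tableau generates $\mathcal T$, so $\Phi$ preserves all weights.

**The two maps agree.** The permutation $\theta=\Psi^{-1}\Phi$ of $\mathcal M$ preserves weights and commutes with $e_i,f_i$ for $i\ne0,r$.

Call a matrix a *source* if it is killed by all $e_i$ with $i\ne0,r$. By (A) and (C), there is exactly one source for each shape $\lambda$ that occurs, and its column sums are $\lambda_1,\dots,\lambda_c$. The sources generate $\mathcal M$ under the $f_i$ with $i\ne0,r$.

The weight of a matrix determines its column sums. Indeed, (1) is the unique expression of that weight in the $\epsilon_i$ with coefficient sum $rs$, and the coefficient of $\epsilon_{r+b}$ in it is the $b$th column sum. So distinct sources have distinct weights. Hence $\theta$ fixes every source, and therefore $\theta=\mathrm{id}$.

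Thus $\Phi=\Psi$. This map preserves weights and commutes with every $f_i$, so it is an isomorphism $\mathcal M\cong B^{r,s}$ of affine crystals. ∎

## 6. An example

Take $n=6$, $r=3$, $s=4$ and the matrix used in [Kw2]. Here $h=1$ and $d=2$:

$$
M=\begin{pmatrix}1&0&1\\2&1&0\\0&2&0\end{pmatrix},\qquad
M^+=\begin{pmatrix}1&0&1&0\\2&1&0&0\\0&2&0&2\end{pmatrix}.
$$

Writing tableaux row by row, we have $P=1122/233$ and $Q=1113/222$. Then

$$
U(M)=1113/2224/4566,\qquad Q(M^+)=1113/2224/4,
$$

in agreement with Lemma 2.

The $3$-signature of $v(M^+)=31\,211\,4422$ is $+--$. So $F_3$ gives $\mathbf 0$, matching $f_0M=\mathbf 0$. The operator $E_3$ moves one ball from the extra column into position $(3,3)$, matching $e_0$. Finally, $\Phi(M)=1133/2444/5556$, which is the tableau found in [Kw2].

## References

- **[FOS]** G. Fourier, M. Okado, A. Schilling, *Kirillov–Reshetikhin crystals for nonexceptional types*, Adv. Math. 222 (2009), 1080–1116.
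- **[Fr]** G. Frieden, *Affine type A geometric crystal on the Grassmannian*, arXiv:1706.02844.
- **[Fu]** W. Fulton, *Young Tableaux*, Cambridge University Press, 1997.
- **[JK]** I.-S. Jang, J.-H. Kwon, *Quantum nilpotent subalgebras of classical quantum groups and affine crystals*, arXiv:1810.02103.
- **[JS]** I.-S. Jang, T. Scrimshaw, *Special Kirillov–Reshetikhin crystals*, arXiv:2608.27949.
- **[JoS]** B. Jones, A. Schilling, *Affine structures and a tableau model for $E_6$ crystals*, J. Algebra 324 (2010), 2512–2542.
- **[Ka]** M. Kashiwara, *On crystal bases of the q-analogue of universal enveloping algebras*, Duke Math. J. 63 (1991), 465–516.
- **[KMN]** S.-J. Kang, M. Kashiwara, K. C. Misra, T. Miwa, T. Nakashima, A. Nakayashiki, *Perfect crystals of quantum affine Lie algebras*, Duke Math. J. 68 (1992), 499–607.
- **[KN]** M. Kashiwara, T. Nakashima, *Crystal graphs for representations of the q-analogue of classical Lie algebras*, J. Algebra 165 (1994), 295–345.
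- **[Ku1]** D. Kus, *Realization of affine type A Kirillov–Reshetikhin crystals via polytopes*, arXiv:1209.6019.
- **[Ku2]** D. Kus, *Kirillov–Reshetikhin crystals, energy function and the combinatorial R-matrix*, arXiv:1309.6522.
- **[Kw1]** J.-H. Kwon, *Demazure crystals of generalized Verma modules and a flagged RSK correspondence*, J. Algebra 322 (2009), 2150–2179.
- **[Kw2]** J.-H. Kwon, *RSK correspondence and classically irreducible Kirillov–Reshetikhin crystals*, arXiv:1110.2629.
- **[Kw3]** J.-H. Kwon, *A crystal embedding into Lusztig data of type A*, arXiv:1606.06804.
- **[La]** A. Lascoux, *Double crystal graphs*, in Studies in Memory of Issai Schur, Progr. Math. 210, Birkhäuser, 2003, 95–114.
- **[LLT]** A. Lascoux, B. Leclerc, J.-Y. Thibon, *The plactic monoid*, Chapter 5 of M. Lothaire, Algebraic Combinatorics on Words, Cambridge University Press, 2002.
- **[O]** M. Okado, *Decoration functions for affine geometric crystals associated to cominuscule representations*, arXiv:2612.08517.
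- **[ST]** A. Schilling, P. Tingley, *Demazure crystals, Kirillov–Reshetikhin crystals, and the energy function*, arXiv:1104.2359.
- **[vL]** M. A. A. van Leeuwen, *Double crystals of binary and integral matrices*, Electron. J. Combin. 13 (2006), R86.
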